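\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Question}[subsection]{Question}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{subsection}%
\textbf{\thesubsection.}\ }

\newcommand{\cE}{{\mathscr E}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\D}{{\mathbf D}^b}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\pj}{\mathbf{P}}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\id}{id}

\title{Point-like families and Fourier-Mukai partners}
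\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  To obtain a derived equivalence from a family of objects, one
  normally has to prove that distinct members are orthogonal.  We show
  that for a family parametrized by a Calabi-Yau manifold, of any
  dimension, orthogonality largely follows from a condition on single
  members.  If every member has the Ext algebra of a point, then a
  general member is orthogonal to all members not isomorphic to it.
  For stable objects we obtain a derived equivalence under a
  cohomological condition on the parameter space.
\end{abstract}

\section*{Introduction}

\para
Let $X$ and $Y$ be smooth connected complex projective varieties of
dimension $n\geq 2$, with trivial canonical bundles.  An object
$\cE\in\D(Y\times X)$ defines an integral transform
\[ \Phi:\D(Y)\longrightarrow \D(X) \]
and a family of objects $E_y=\Phi\cO_y$ on $X$.  The functor $\Phi$ is
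an equivalence exactly when the following two conditions
hold~\cite{BO,Bri}.
\begin{itemize}
\item[(L)] For every $y\in Y$ the map
\[ \wedge^\bullet T_{Y,y}=\Ext^\bullet_Y(\cO_y,\cO_y)\longrightarrow
\Ext^\bullet_X(E_y,E_y) \]
induced by $\Phi$ is an isomorphism.
\item[(O)] For all $y\neq z$ we have $\Ext^\bullet_X(E_y,E_z)=0$.
\end{itemize}
We call the family \emph{point-like} if it satisfies (L).  In degree
one the map in (L) is the Kodaira-Spencer map.  So if $Y$ is a
component of a fine moduli space of stable sheaves, (L) says that the
Yoneda algebra of each $E_y$ is the exterior algebra on
$\Ext^1(E_y,E_y)$.

Condition (L) concerns one object at a time, while (O) concerns all
pairs.  The criterion of Bondal and Orlov deduces (L) from (O), for
simple objects without negative self-extensions.  This paper is about
the opposite implication.

\para
We say that $Y$ is \emph{Calabi-Yau} if, in addition, $H^q(Y,\cO_Y)=0$
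for $0<q<n$.  No such condition will be imposed on $X$.  Let $\Psi$ be
the adjoint of $\Phi$, and let $\Phi^H$, $\Psi^H$ be the induced maps
on rational cohomology.  Write $\chi$ for the topological Euler
characteristic, and $\Theta(Y)$ for the smallest Hodge substructure of
$H^n(Y,\Q)$ whose complexification contains $H^{n,0}(Y)$.

Our first result needs neither a bound on the dimension nor any form of
stability.

\begin{Theorem}
\label{thm:generic}
Let $\cE$ be a point-like family parametrized by a Calabi-Yau manifold
$Y$.  There are an integer $d\geq 1$ and a dense open set $U\subset Y$
with the following properties.
\begin{itemize}
\item[(a)] For $y\in U$ there are exactly $d$ points $z\in Y$ with
  $E_z\cong E_y$.  For every other $z\in Y$ we have
  $\Ext^\bullet_X(E_y,E_z)=0$.
\item[(b)] We have $\Phi^H\Psi^H=d\cdot\id$ and $\chi(Y)=d\cdot\chi(X)$.
\item[(c)] If $n$ is even, then $d=1$.
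\item[(d)] If $d=1$, then $\Phi^H$ restricts to a Hodge isometry
  $\Theta(Y)\cong\Theta(X)$.  If moreover no non-zero class of odd
  degree on $Y$ vanishes on $U$, then $\Phi^H$ is an isomorphism.
\end{itemize}
\end{Theorem}

The second result removes the exceptional set $Y\setminus U$.

\begin{Theorem}
\label{thm:equiv}
Let $\cE$ be a point-like family parametrized by a Calabi-Yau manifold
$Y$.  Let $m\geq 0$ be an integer such that
\[ \Ext^i_X(E_y,E_z)=0\quad\mbox{for all $i\leq m$ and all $y\neq z$,} \]
and put $r=n-2m-2$.  Assume that
\begin{itemize}
\item[(i)] $h^{p,q}(Y)=0$ whenever $p\neq q$ and $p+q\leq r$;
\item[(ii)] for $0<2p<r$, every subvariety of $Y$ of codimension $p$
  has positive intersection number with every subvariety of dimension
  $p$.
\end{itemize}
Then $\Phi$ is an equivalence.
\end{Theorem}

Both assumptions hold automatically when $r\leq 2$.  For a moduli space
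of stable sheaves we can always take $m=0$.

\begin{Corollary}
\label{cor:moduli}
Let $Y$ be a connected component of a fine moduli space of stable
sheaves on $X$.  Assume that $Y$ is a Calabi-Yau manifold of dimension
$n$, and that each $\Ext^\bullet(E_y,E_y)$ is the exterior algebra on
$\Ext^1(E_y,E_y)$.  Then the universal sheaf gives an equivalence
$\D(Y)\cong\D(X)$ in each of the following cases:
\begin{itemize}
\item[(a)] $n$ is arbitrary, and $b_i(Y)=b_i(\pj^n)$ for $i\leq n-2$;
\item[(b)] $n\leq 6$, and $Y$ is the zero locus of a regular section of
  an ample vector bundle on a rational homogeneous variety of Picard
  number one;
\item[(c)] $n\leq 6$, and $\Ext^1(E_y,E_z)=0$ for $y\neq z$.
\end{itemize}
\end{Corollary}

\para
The motivation comes from the work of Borisov and C\u ald\u
araru~\cite{BC}.  They realized the Pfaffian Calabi-Yau threefold as a
moduli space of ideal sheaves of curves on a linear section of
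$\G(2,7)$, and most of their proof goes into verifying (O) with the help
of Schubert cycles.  They suggested that other Donaldson-Thomas moduli
spaces might give equivalences as well.  For a general moduli space
there is no ambient Grassmannian on which to compute, so one would like
to know that (O) comes for free.

On a K3 surface it does, by Mukai's use of Riemann-Roch~\cite{Muk}.  In
higher dimensions the standard tool is the intersection theorem, as
applied by Bridgeland and Maciocia~\cite{BM} and by Bridgeland, King and
Reid~\cite{BKR}.  For stable objects it shows that the non-orthogonal
pairs, if there are any, form a set of dimension at least $n+2$.  In
those papers a fibration or a contraction supplies a conflicting upper
bound.  Our theorems use no such map.

\para
We fall short of proving that (L) implies (O) for every family of
stable objects.  Without assumptions (i) and (ii) we do not know
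whether $U$ can be taken to be all of $Y$; see
Question~\ref{q:purity}.

\para
The proof starts from the observation that, under (L), the
non-orthogonal pairs form a \emph{closed} subset $R$ of $Y\times Y$ which
misses the diagonal.  Every component of $R$ is therefore a
correspondence without fixed points.  We apply the holomorphic Lefschetz
formula to these components one at a time.  It matters that we use the
components themselves: they are effective cycles, whereas the Chern
character of the complex of Ext groups may vanish by cancellation.  The
formula shows that $R$ has finite general fibers over $Y$.  Serre
duality then identifies the points of such a fiber with isomorphisms
between members of the family.

The second ingredient is that a kernel supported off the diagonal has no
Hochschild homology.  This forces $\Phi$ to behave on cohomology like the
push-forward along a finite covering.

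\para
Section~\ref{sec:locus} introduces the locus $R$.  In
Section~\ref{sec:lef} we study subvarieties of $Y\times Y$ which miss the
diagonal, and Section~\ref{sec:trace} contains the computation in
Hochschild homology.  Theorem~\ref{thm:generic} is proved in
Section~\ref{sec:generic}, and Theorem~\ref{thm:equiv} and its corollary
in Section~\ref{sec:equiv}.  In Section~\ref{sec:comments} we compare
the results with earlier ones and describe what remains open.

\section{The non-orthogonal locus}
\label{sec:locus}

In this section we realize the non-orthogonal pairs as the support of a
complex on $Y\times Y$, and we prove the properties of this support which
do not depend on the geometry of $Y$.  All functors are derived, and
points are closed unless they are called generic.

\para
\label{par:adj}
We use the same letter for an integral transform and for its kernel.
Since both canonical bundles are trivial, the transform $\Psi$ with
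kernel $\cE^\vee[n]$ is both left and right adjoint to $\Phi$.  The units
and counits come from morphisms of kernels~\cite{CW}:
\begin{align*}
\eta&:\cO_{\Delta_Y}\to\Psi\Phi, &
\epsilon&:\Phi\Psi\to\cO_{\Delta_X},\\
\eta'&:\cO_{\Delta_X}\to\Phi\Psi, &
\epsilon'&:\Psi\Phi\to\cO_{\Delta_Y}.
\end{align*}
The compositions $\epsilon'\eta$ and $\epsilon\eta'$ are scalars, because
$X$ and $Y$ are connected and projective.

Let $Q\in\D(Y\times Y)$ be the cone of $\eta$, and let $Q_y$ be its
restriction to $\{y\}\times Y$.  Thus $Q_y$ is the cone of
$\cO_y\to\Psi E_y$.  Put
\[ R=\{(y,z)\in Y\times Y~:~y\neq z,\ \Ext^\bullet_X(E_z,E_y)\neq 0\}, \]
and let $R_y\subset Y$ be the fiber of $R$ over $y$.  By Serre duality,
$R$ is invariant under the exchange of the factors.

\begin{Proposition}
\label{prop:support}
Condition (L) holds at $y$ if and only if $(y,y)\notin\Supp Q$.  For
$y\neq z$ we have
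\[ H^i\big(Q|_{(y,z)}\big)\cong\Ext^{i+n}_X(E_z,E_y). \]
In particular, if the family is point-like, then $R=\Supp Q$ is closed
and
\[ \Psi\Phi\cong\cO_{\Delta_Y}\oplus Q. \]
\end{Proposition}

\begin{proof}
Apply $\Ext^\bullet(\cO_z,-)$ to the triangle
$\cO_y\to\Psi E_y\to Q_y$.  The first arrow becomes the map
\[ \Ext^\bullet_Y(\cO_z,\cO_y)\to\Ext^\bullet_X(E_z,E_y) \]
induced by $\Phi$, and the third term becomes the cohomology of
$Q|_{(y,z)}[-n]$.  This gives the first two statements.  The triangle
defining $Q$ splits when $\Supp Q$ misses the diagonal.
\end{proof}

The next lemma is not needed for the theorems, but it makes their
hypothesis easier to check.

\begin{Lemma}
\label{lem:onepoint}
Assume that (L) holds at one point $y_0$, and that
$\dim\Ext^\bullet(E_y,E_y)\leq 2^n$ for all $y$.  Then the family is
point-like.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:support}, $\eta$ is an isomorphism near
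$(y_0,y_0)$.  The same argument with $\Ext^\bullet(-,\cO_{y_0})$ shows
that $\epsilon'$ is an isomorphism there too.  Hence the scalar
$\epsilon'\eta$ is not zero, and $\eta$ has a left inverse.  It follows
that $\Phi$ is injective on all Ext groups, and the bound on the
dimension gives (L).
\end{proof}

From now on the family is assumed to be point-like.

\begin{Proposition}
\label{prop:isolated}
Let $z$ be an isolated point of $R_y$.  Then there is an integer $s$ such
that $Q_y\cong\cO_z[s]$ near $z$, and $E_y\cong E_z[s]$.
\end{Proposition}

\begin{proof}
Write $\Psi E_y=G\oplus M$, where $\Supp G=\{z\}$ and $z\notin\Supp M$.
The triangulated category of objects supported at $z$ is generated by
$\cO_z$, so $\Phi$ is fully faithful on it by (L).

Let $f:\Phi G\to E_y$ be adjoint to the inclusion of $G$, and let $C$ be
its cone.  The composition
\[ \Ext^\bullet(G,G)\stackrel{\sim}{\longrightarrow}
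\Ext^\bullet(\Phi G,\Phi G)\stackrel{f}{\longrightarrow}
\Ext^\bullet(\Phi G,E_y)=\Ext^\bullet(G,G\oplus M) \]
is induced by the inclusion, so it is bijective.  Therefore
$\Ext^\bullet(\Phi G,C)=0$.  Serre duality gives
$\Ext^\bullet(C,\Phi G)=0$, and hence $E_y\cong\Phi G\oplus C$.  As
$\Phi G\neq 0$ and $\Hom(E_y,E_y)=\C$, we get $E_y\cong\Phi G$.

Now $G$ has zero-dimensional support, only scalar endomorphisms, and no
negative self-extensions.  Such an object is a shift of the structure
sheaf of a point~\cite[Lemma 4.5]{Huy}.
\end{proof}

The last statement of this section is the form of the intersection
theorem used in~\cite{BM,BKR}, including the case of equality.

\begin{Proposition}
\label{prop:codim}
Assume that $\Ext^i(E_y,E_z)=0$ for $i\leq m$ and $y\neq z$, and put
$r=n-2m-2$.  Then every irreducible component of $R$ has codimension at
most $r$ in $Y\times Y$.  At the generic point of a component of
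codimension $r$, the complex $Q$ has cohomology only in degree $-m-1$.
\end{Proposition}

\begin{proof}
By Serre duality, $\Ext^i(E_z,E_y)$ vanishes unless
$m+1\leq i\leq n-m-1$.  By Proposition~\ref{prop:support}, $Q$ is then
locally a complex of free modules in degrees from $m+1-n$ to $-m-1$.  If
$r<0$ this means that $Q=0$.  Otherwise the complex has length $r$.

Localize at the generic point of a component of codimension $c\geq r$.
The local ring has depth $c$, and the cohomology of $Q$ has finite
length.  By the acyclicity lemma~\cite[Lemme 1.8]{PS}, the complex is a
free resolution of its last cohomology module.  This module is non-zero
and of finite length, so its projective dimension is $c$.  Hence $c=r$.
\end{proof}

\section{Correspondences without fixed points}
\label{sec:lef}

In this section we find restrictions on the subvarieties of $Y\times Y$
which miss the diagonal.  Derived categories play no role here.

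\para
Let $\pi_1$, $\pi_2$ be the projections of $Y\times Y$.  A class
$\gamma\in H^n(Y\times Y,\Omega^n)$ acts on each
$H^{p,q}=H^q(Y,\Omega^p_Y)$ by
\[ \gamma_*(\alpha)=\pi_{2,*}(\pi_1^*\alpha\cup\gamma). \]
We need the case without fixed points of the holomorphic Lefschetz
formula for correspondences; see~\cite{TT,Ste} for the general theory.
The proof is short, so we include it.

\begin{Lemma}
\label{lem:lef}
Assume that $\gamma$ restricts to zero in $H^n(V,\Omega^n_V)$ for some
open neighborhood $V$ of the diagonal.  Then for every $p$ we have
\[ \sum_q(-1)^q\tr(\gamma_*\,|\,H^{p,q})=0. \]
\end{Lemma}

\begin{proof}
The sheaf $\Omega^n_{Y\times Y}$ is the direct sum of the sheaves
$\Omega_Y^{n-p}\boxtimes\Omega_Y^p$.  Let $\gamma_p$ be the corresponding
components of $\gamma$.  Each of them restricts to zero on $V$, so
$\Delta^*\gamma_p=0$ in $H^n(Y,\Omega^n_Y)$.

By the K\"unneth formula, $\gamma_p=\sum_{q,j}a_{qj}\otimes b_{qj}$ with
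$a_{qj}\in H^{n-p,n-q}$ and $b_{qj}\in H^{p,q}$.  The trace of
$\gamma_*$ on $H^{p,q}$ is $\sum_j\int b_{qj}\cup a_{qj}$.  Thus
\[ 0=\int_Y\Delta^*\gamma_p=\sum_{q,j}\int_Y a_{qj}\cup b_{qj}
=\sum_q(-1)^{p+q}\tr(\gamma_*\,|\,H^{p,q}). \qedhere \]
\end{proof}

\para
\label{par:Z}
Let $Z\subset Y\times Y$ be an irreducible closed subvariety of dimension
$n+k$, with $k\geq 0$, which misses the diagonal.  Let $T=\pi_2(Z)$, and
let $p$ be the codimension of $T$ in $Y$.  Choose a resolution $W\to Z$,
and write $f,g:W\to Y$ for the two projections.  Let $S$ be the
push-forward under $f$ of a general fiber of $g:W\to T$.  It is a
non-zero effective cycle of dimension $p+k$.

Fix a very ample class $H$ on $Y$.  The class
\[ \gamma=[Z]\cup\pi_1^*H^k \]
vanishes on the complement of $Z$, so Lemma~\ref{lem:lef} applies to it.
It acts by $\gamma_*(\alpha)=g_*f^*(\alpha\cup H^k)$.

For $\alpha\in H^{p,p}$, the class $\gamma_*(\alpha)$ has degree $2p$ and
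is supported on $T$.  It is therefore a multiple of $[T]$.  The
coefficient is obtained by integrating over the general fiber of $g$, so
it equals $\alpha\cdot H^k\cdot S$.  Hence
\begin{equation}
\label{eq:trace}
\tr(\gamma_*\,|\,H^{p,p})=T\cdot H^k\cdot S.
\end{equation}
Note that $H^k\cdot S$ is represented by a non-zero effective cycle of
dimension $p$.

\begin{Proposition}
\label{prop:dominant}
Assume that $Y$ is Calabi-Yau.  Let $Z\subset Y\times Y$ be an
irreducible closed subvariety which misses the diagonal and dominates one
of the factors.  Then $\dim Z=n$, and $Z$ dominates both factors.
\end{Proposition}

\begin{proof}
We may assume that $\pi_2(Z)=Y$, so that $p=0$ and $k\geq 0$.
By~(\ref{eq:trace}) the trace of $\gamma_*$ on $H^{0,0}$ is positive.  The
only other non-zero space $H^{0,q}$ is $H^{0,n}$.  By
Lemma~\ref{lem:lef}, $\gamma_*$ cannot vanish on it.

Let $\alpha\in H^{0,n}$.  If $k>0$, then $\alpha\cup H^k$ lies in
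$H^{k,n+k}=0$.  If $f$ is not dominant, then $f^*\alpha=0$.  Both
possibilities are therefore excluded.
\end{proof}

\begin{Proposition}
\label{prop:product}
Let $0\leq r\leq n$, and assume that $Y$ satisfies conditions (i) and
(ii) of Theorem~\ref{thm:equiv}.  Let $Z\subset Y\times Y$ be an
irreducible closed subvariety of codimension at most $r$ which misses the
diagonal.  Then $Z$ has codimension exactly $r$, and it is the product of
two disjoint subvarieties of $Y$.
\end{Proposition}

\begin{proof}
We use the notation of~(\ref{par:Z}), and put $T'=\pi_1(Z)$.  After
exchanging the factors we may assume that $\dim T'\leq\dim T$.  Since
$Z\subset T'\times T$, we have
\begin{equation}
\label{eq:ineq}
2p\leq \mathrm{codim}(T'\times T)\leq n-k\leq r.
\end{equation}

We claim that $\gamma_*$ is zero on $H^{p,q}$ for $q\neq p$.  If
$p+q\leq r$, this space is zero by (i).  If $p+q>r$, then $\gamma_*$
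factors through $H^{p+k,q+k}$, which is dual to $H^{n-p-k,n-q-k}$.  The
degree of the latter space is
\[ 2(n-k)-(p+q)<2r-r=r, \]
so it vanishes by (i).  This proves the claim.

Lemma~\ref{lem:lef} and~(\ref{eq:trace}) now give $T\cdot H^k\cdot S=0$.
This is impossible if $p=0$, and it contradicts (ii) if $0<2p<r$.  Hence
$2p=r$, and equality holds throughout~(\ref{eq:ineq}).  It follows that
$Z=T'\times T$.  The two factors are disjoint because $Z$ misses the
diagonal.
\end{proof}

\section{A computation in Hochschild homology}
\label{sec:trace}

In this section we show that $\Phi^H\Psi^H$ is a scalar.  The argument
applies to any point-like family, whether or not $Y$ is Calabi-Yau.

\para
\label{par:coh}
The Mukai vector of a kernel $F$ is $v(F)=\ch(F)\sqrt{\td}$, and $F^H$
denotes the map on cohomology defined by this class.  The assignment
$F\mapsto F^H$ respects composition.  The map $F^H$ preserves the parity
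of the degree, and it preserves the difference $p-q$ of the Hodge
type~\cite[Section 5.2]{Huy}.  By Proposition~\ref{prop:support},
\begin{equation}
\label{eq:PsiPhi}
\Psi^H\Phi^H=\id+\,Q^H.
\end{equation}

\para
We recall how these maps are expressed through traces.  For a kernel $K$
on $Y\times Y$, put
\[ \Tr(K)=H^\bullet(Y,\Delta^*K), \]
and similarly on $X$.  Then $\Tr(\cO_{\Delta_Y})$ is the Hochschild
homology of $Y$.  The spaces $\Tr(\Psi\Phi)$ and $\Tr(\Phi\Psi)$ are both
identified with the cohomology of the tensor product of the two kernels on
$Y\times X$.  This gives mutually inverse isomorphisms
\[ \tau:\Tr(\Psi\Phi)\to\Tr(\Phi\Psi),\qquad
\tau^{-1}:\Tr(\Phi\Psi)\to\Tr(\Psi\Phi). \]

We use two known facts.  First, the map which a functor induces on
Hochschild homology is obtained by applying the unit of the adjunction
with its right adjoint, exchanging the two factors under the trace, and
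applying the counit~\cite[Section 2]{Pol}.  In our situation $\Phi$ and
$\Psi$ are right adjoint to each other, so the induced maps are
\[ \Phi_*=\Tr(\epsilon)\circ\tau\circ\Tr(\eta),\qquad
\Psi_*=\Tr(\epsilon')\circ\tau^{-1}\circ\Tr(\eta'). \]
Second, the Hochschild-Kostant-Rosenberg isomorphism, twisted by
$\sqrt{\td}$, identifies $\Phi_*$ and $\Psi_*$ with the
complexifications of $\Phi^H$ and $\Psi^H$.  This is
\cite[Theorem 1.2]{MS}; see~\cite{Ram} for the agreement between the
definitions of the induced maps.

\begin{Proposition}
\label{prop:scalar}
There is a number $\delta$ such that $\Phi^H\Psi^H=\delta\cdot\id$ on
$H^\bullet(X,\Q)$.
\end{Proposition}

\begin{proof}
We have $\Tr(Q)=0$, because $\Delta^*Q=0$.  So $\Tr(\eta)$ is an
isomorphism.  Let $c$ be the scalar $\epsilon'\eta$.  From
$\Tr(\epsilon')\circ\Tr(\eta)=c$ we then also get
$\Tr(\eta)\circ\Tr(\epsilon')=c$.  Therefore
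\[ \Phi_*\Psi_*=\Tr(\epsilon)\circ\tau\circ
\big(\Tr(\eta)\circ\Tr(\epsilon')\big)\circ\tau^{-1}\circ\Tr(\eta')
=c\cdot\Tr(\epsilon\eta'). \]
This is a scalar by~(\ref{par:adj}).
\end{proof}

\section{Generic orthogonality}
\label{sec:generic}

In this section we prove Theorem~\ref{thm:generic}.  From now on $Y$ is
assumed to be Calabi-Yau.

\begin{Proposition}
\label{prop:U}
There is a dense open set $U\subset Y$ such that, for $y\in U$, the set
$R_y$ is finite,
\[ Q_y\cong\bigoplus_{z\in R_y}\cO_z, \]
and $E_z\cong E_y$ for all $z\in R_y$.
\end{Proposition}

\begin{proof}
Let $U'\subset Y$ be a dense open set over which all cohomology sheaves
of $\cE$ are flat.  The set of degrees in which $E_y$ has non-zero
cohomology is the same for all $y\in U'$.

By Proposition~\ref{prop:dominant}, a component of $R$ which dominates
the first factor has dimension $n$ and dominates the second factor.  Its
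general fiber is therefore finite and contained in $U'$.  So there is a
dense open set $U\subset U'$ such that $R_y$ is a finite subset of $U'$ for
all $y\in U$.

For such $y$, Proposition~\ref{prop:isolated} applies to every
$z\in R_y$.  The shift $s$ must be zero, because $E_y$ and $E_z$ have
cohomology in the same degrees.
\end{proof}

\para
We first prove parts (a) and (b).  Let $y\in U$, and put $d=1+\#R_y$.  By
Proposition~\ref{prop:U} and~(\ref{eq:PsiPhi}),
\begin{equation}
\label{eq:point}
\Psi^H\Phi^H\pt=d\cdot\pt.
\end{equation}
Thus $\Phi^H\pt$ is a non-zero eigenvector of $\Phi^H\Psi^H$ with
eigenvalue $d$.  Proposition~\ref{prop:scalar} gives $\delta=d$.  In
particular $d$ does not depend on $y\in U$, and (a) follows from
Proposition~\ref{prop:U}.

Let $\gamma\in H^n(Y\times Y,\Omega^n)$ be the middle component of
$v(Q)$.  Then $\gamma_*$ is the part of $Q^H$ which preserves degrees.
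The class $\gamma$ restricts to zero on the complement of $R$, since $Q$
does.  Summing the identities of Lemma~\ref{lem:lef} with the signs
$(-1)^p$, we see that $Q^H$ has supertrace zero.  Hence $\Psi^H\Phi^H$ has
supertrace $\chi(Y)$.  This equals the supertrace of $\Phi^H\Psi^H$, which
is $d\cdot\chi(X)$, and (b) is proved.

\para
\label{par:even}
Next we prove (c).  The maps $\Phi^H$ and $\Psi^H$ restrict to maps between
the lines $H^{n,0}(Y)$ and $H^{n,0}(X)$.  One of their compositions is $d$,
so the other is $d$ as well.  Thus $\gamma_*$ acts on $H^{n,0}(Y)$ by
$d-1$.  By~(\ref{eq:point}) it acts on $H^{n,n}(Y)$ by the same number.  The
spaces $H^{n,q}(Y)$ vanish for $0<q<n$, so Lemma~\ref{lem:lef} with $p=n$
reads
\[ \big(1+(-1)^n\big)(d-1)=0. \]
For even $n$ this gives $d=1$.

\para
\label{par:projector}
Finally, assume that $d=1$.  By (b) and~(\ref{eq:PsiPhi}), the map
\[ -Q^H=\id-\Psi^H\Phi^H \]
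is a projector onto the kernel $K$ of $\Phi^H$.  Its supertrace is zero, so
the even and odd parts of $K$ have the same dimension.  Since $R$ is
symmetric, $Q$ vanishes on $Y\times U$.  Every class in $K$ therefore
restricts to zero on $U$.  If no non-zero odd class does so, then $K=0$,
and the surjective map $\Phi^H$ is an isomorphism.

It remains to compare $\Theta(Y)$ and $\Theta(X)$.  Write
$\Phi^H=\sum_j\varphi_j$ and $\Psi^H=\sum_j\psi_j$, where $\varphi_j$ and
$\psi_j$ are morphisms of Hodge structures of type $(j,j)$.  For $j\neq 0$
they vanish on $H^{n,0}$, and hence on $\Theta$.  The maps $\varphi_0$ and
$\psi_0$ are inverse to each other on $H^{n,0}$, by~(\ref{par:even}).  By
the minimality of $\Theta$, they restrict to inverse isomorphisms between
$\Theta(Y)$ and $\Theta(X)$.

As the first Chern classes vanish, $\sqrt{\td}$ has components only in
degrees divisible by four.  So $v(\cE)$ and $v(\cE^\vee[n])$ have the same
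middle component, and $\psi_0$ is the transpose of $\varphi_0$ for the cup
product.  Thus $\varphi_0$ is an isometry on $\Theta(Y)$.  This completes
the proof of Theorem~\ref{thm:generic}.\qed

\section{The equivalence}
\label{sec:equiv}

In this section we prove Theorem~\ref{thm:equiv} and
Corollary~\ref{cor:moduli}.  The Lefschetz formula has left only products
as possible components of $R$.  We exclude them by computing an ordinary
trace in place of a supertrace.

\begin{Lemma}
\label{lem:class}
Assume that $d=1$, and that every component of $R$ is a product of two
subvarieties of $Y$.  Then $v(Q)=0$ in $H^\bullet(Y\times Y,\Q)$.
\end{Lemma}

\begin{proof}
The class $v(Q)$ is represented by an algebraic cycle with rational
coefficients supported on $R$~\cite[Section 18.1]{Ful}.  Each component of
this cycle lies in a product $T'\times T$ with $T'\cap T=\emptyset$.  With
rational coefficients it is the push-forward of a cycle on the product of
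resolutions of $T'$ and $T$.

Apply the K\"unneth formula to these products.  It writes $v(Q)$ as a sum
of classes $\alpha\otimes\beta$, where $\alpha$ and $\beta$ are supported
on disjoint subvarieties.  The endomorphism of $H^\bullet(Y,\Q)$ defined by
such a class has trace $\pm\int\alpha\cup\beta=0$.  Hence the ordinary
trace of $Q^H$ is zero.

By~(\ref{par:projector}) the map $-Q^H$ is a projector, so its trace is its
rank.  Therefore $Q^H=0$, and $v(Q)=0$ by Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Since $m\geq 0$, distinct members of the family are not isomorphic, and
$d=1$.  Suppose that $R$ is not empty.  By Proposition~\ref{prop:codim}, its
components have codimension at most $r$.  By
Proposition~\ref{prop:product}, they are all products, of codimension
exactly $r$.  Lemma~\ref{lem:class} then gives $v(Q)=0$.

On the other hand, at the generic point of each component $Z$ the complex
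$Q$ is a module of some length $\ell_Z>0$ placed in degree $-m-1$, again by
Proposition~\ref{prop:codim}.  So the component of $v(Q)$ in degree $2r$ is
\[ (-1)^{m+1}\sum_Z\ell_Z[Z]. \]
A non-zero effective cycle on a projective variety has non-zero class,
and we have reached a contradiction.

Hence $R$ is empty, condition (O) holds, and $\Phi$ is an equivalence
by~\cite[Theorem 1.1]{Bri}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
The Kodaira-Spencer maps are bijective, so the family is point-like.
Non-isomorphic stable sheaves with the same Hilbert polynomial have no
non-zero maps between them.  We may therefore take $m=0$ and $r=n-2$.

In case (a), the cohomology of $Y$ in degrees at most $r$ is spanned by the
powers of an ample class.  This implies (i) and (ii).

In case (b), Sommese's theorem~\cite[Theorem 7.1.1]{Laz} identifies
$H^i(Y,\Q)$, for $i<n$, with the cohomology of the homogeneous variety.
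The latter is of type $(p,p)$, so (i) holds.  Condition (ii) is empty for
$n\leq 4$.  For $n=5$ and $n=6$ it concerns only divisors, and it holds
because $b_2(Y)=1$.

In case (c) we take $m=1$.  Then $r=n-4\leq 2$, so (ii) is empty and (i)
follows from the Calabi-Yau condition.
\end{proof}

\section{Comparison with earlier results}
\label{sec:comments}

In this section we indicate what the arguments above owe to earlier work,
and where they stop.

\para
For stable objects and $n=2$, Proposition~\ref{prop:codim} alone shows that
$R$ is empty, in agreement with~\cite{Muk}.  For $n=3$ it shows that $R$ is
a divisor, and the conclusion is then an easy consequence of the method
of~\cite{BM}.  As $n$ grows, the bound on the codimension says less and
less.  Theorem~\ref{thm:generic} does not use this bound at all.

Pareschi~\cite{Par} has given a different replacement for condition (O), in
terms of generic vanishing.  The device used in Lemma~\ref{lem:onepoint}, of
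splitting the unit by means of the other adjunction, is also not new; for
K3 categories a version of it appears in~\cite[Section 5]{GZ}.

\para
The integer $d$ can be greater than one in odd dimensions.  If $Y$ is a
quintic threefold with a free action of a group of order five, then the
push-forward to the quotient is defined by a point-like family with $d=5$.
Theorem~\ref{thm:generic} says that, over a dense open set and on
cohomology, every point-like family resembles a covering of this kind.  A
covering of degree one is an isomorphism, which suggests the following
problem.

\begin{Question}
\label{q:purity}
Let $\cE$ be a point-like family parametrized by a Calabi-Yau manifold, and
assume that $d=1$.  Is $\Phi$ always an equivalence?
\end{Question}

We have not settled this, even for stable sheaves.  The first case which
escapes our arguments has $n=5$, with components of $R$ which are products
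of two disjoint divisors.  The Lefschetz formula says nothing about such
components.  Moreover $Q$ may have two cohomology sheaves along them, whose
classes cancel, so the vanishing of $v(Q)$ does not exclude them either.

\end{document}
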